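\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\Ki}{\mathcal K}
\newcommand*{\Li}{\mathcal L}
\newcommand*{\U}{\mathcal U}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\dom}{\mathcal D}
\newcommand*{\WW}{\mathbb W}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\XX}{\mathbb X}
\newcommand*{\UU}{\mathbb U}
\newcommand*{\VV}{\hat{\mathbb V}}
\newcommand*{\FF}{\mathbb F}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\ima}{\mathrm i}
\newcommand*{\tp}{\mathsf T}
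\newcommand*{\conj}[1]{\overline{#1}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}

\title[C*-quantum groups with projection: a short proof]{C*-quantum groups with projection as semidirect products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Meyer, Roy and Woronowicz showed that the $\Cst$-quantum groups with
  projection are, up to isomorphism, exactly the semidirect products
  built from manageable braided multiplicative unitaries.  We give a
  short proof of both directions, including manageability.  The algebra
  rests on one lemma that holds in any group.  The analysis rests on
  reading manageability as the invariance of the graph of a closed
  operator.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An idempotent endomorphism~$p$ of a group splits it as a semidirect
product: an element~$k$ is the product of $p(k)$, which lies in the
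image, and $p(k)^{-1}k$, which lies in the kernel.
Radford~\cite{Radford} found the corresponding theorem for Hopf
algebras.  There the kernel becomes a Hopf algebra in the braided
category of Yetter--Drinfeld modules over the image.  Meyer, Roy and
Woronowicz~\cite{MRW17} proved a version for $\Cst$-quantum groups in
the language of multiplicative unitaries.  This article gives a simpler
proof of their theorem.

A $\Cst$-quantum group with projection is described by two
multiplicative unitaries $\WW^C$ and~$\PP$ on the same Hilbert space.
They are linked by two mixed pentagon equations, and $\WW^C$ is
manageable.  A braided multiplicative unitary over a multiplicative
unitary~$\WW$ consists of a Yetter--Drinfeld pair of corepresentations
$\UU$, $\VV$ and an invariant solution~$\FF$ of a braided pentagon
equation.  The theorem of \cite[Sections 3.1 and~3.2]{MRW17} has two
halves.  First, a manageable braided multiplicative unitary gives a
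$\Cst$-quantum group with projection, its semidirect product
\[
  \WW^C=\WW_{13}\UU_{23}\VV_{34}^*\FF_{24}\VV_{34},\qquad
  \PP=\WW_{13}\UU_{23}.
\]
Secondly, every $\Cst$-quantum group with projection is isomorphic to
the semidirect product of an explicit manageable braided multiplicative
unitary.  These statements are Theorems \ref{the:product}
and~\ref{the:product_manageable} and Theorems \ref{the:analysis}
and~\ref{the:reconstruction} below.  We prove them for the same
operators as in~\cite{MRW17}, without assuming regularity or Haar
weights.

The original proof checks the pentagon equation for~$\WW^C$ by a long
calculation in six legs, and the remaining three equations one by one.
In the converse direction, it reaches the braided pentagon equation
indirectly, through an auxiliary Heisenberg pair.  Manageability takes
two more calculations, with matrix coefficients in a specially
constructed basis.  Following a suggestion of B\"ucher, Meyer and
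Roy~\cite{MR} later explained the construction through the regular
objects of Pinzari and Roberts~\cite{PR}.  They introduce the tensor
category of representations of a braided multiplicative unitary and
construct a natural absorber in it, whose multiplicative unitary is the
semidirect product.  Their method also identifies the two representation
categories, a further result that we do not address.  Related work
treats semidirect products inside braided categories~\cite{BR}, and the
algebra generated by a braided multiplicative unitary
\cite{KS,Roy:Boson}.

Our proof needs no tensor categories.  It uses the analogue
$\XX=\PP^*\WW^C$ of $p(k)^{-1}k$.  Given the pentagon equation
for~$\PP$, the other three equations for $(\WW^C,\PP)$ are
\emph{equivalent} to two commutation relations and the twisted pentagon
equation
\[
  \XX_{23}\XX_{12}=\XX_{12}\,(\PP_{23}^*\XX_{13}\PP_{23})\,\XX_{23}.
\]
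This is Lemma~\ref{lem:split}, and it serves both halves of the theorem.
For a semidirect product, a single conjugation turns the twisted
pentagon equation into the braided one.  In the converse direction,
$\FF$ is~$\XX$ in suitable representations, and the two equations
coincide.  Manageability, in turn, says that certain pairs of matrix
entries preserve the graph of an operator~$Q$.  Such pairs form a
strongly closed algebra.  The resulting rules
(Lemma~\ref{lem:rules}) settle both manageability claims, with any
orthonormal basis.

Several ingredients are not new.  The splitting of~$\WW^C$ into~$\PP$
and a factor that is multiplicative in a braided sense goes back to
Roy's thesis~\cite{Roy:Thesis}; see also~\cite{KS}.  We claim no
priority for the relations satisfied by that factor.  The formulas for
both constructions, the factorisations of $\WW^C$ and $Z^*\FF$ used for
manageability, and the representations in the final isomorphism are
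taken from~\cite{MRW17}.  The passage from Heisenberg to anti-Heisenberg
pairs comes from~\cite{MRW14}.  Our contribution is the shorter route
through these objects.  The only results that we use without proof are
the general facts in Theorem~\ref{the:background}, which involve neither
projections nor braidings.

\section{Projections and the Twisted Pentagon Equation}
\label{sec:projections}

Hilbert spaces are separable, representations are nondegenerate, and
tensor products of $\Cst$-algebras are minimal.  A \emph{morphism}
$A\to B$ is a nondegenerate $^*$-homomorphism $A\to\Mult(B)$.  An
operator~$a$ on~$\Hi$ has a conjugate
$\conj a\colon\conj x\mapsto\conj{ax}$ and a transpose
$a^\tp\defeq\conj a{}^*$, both acting on the conjugate
space~$\conj\Hi$.  We call~$Q$ \emph{strictly positive} if it is
positive, self-adjoint and injective.  A unitary commutes with~$Q$ if it
commutes with all~$Q^{\ima t}$, $t\in\mathbb R$.  The tensor flip of
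Hilbert spaces is denoted by~$\Sigma$.

\begin{definition}
  \label{def:manageable}
  Let~$Q$ be strictly positive on~$\Hi$.  A unitary
  $S\in\U(\Ki\otimes\Hi)$ is \emph{$Q$-manageable} if there is a unitary
  $\widetilde S\in\U(\conj\Ki\otimes\Hi)$, its \emph{partner}, with
  \begin{equation}
    \label{eq:manageable}
    (x\otimes u\mid S\mid z\otimes y)
    =(\conj z\otimes Qu\mid\widetilde S\mid\conj x\otimes Q^{-1}y)
  \end{equation}
  for all $x,z\in\Ki$, $u\in\dom(Q)$, $y\in\dom(Q^{-1})$.  A unitary
  $\WW\in\U(\Hi\otimes\Hi)$ is \emph{multiplicative} if
  $\WW_{23}\WW_{12}=\WW_{12}\WW_{13}\WW_{23}$.  It is \emph{manageable}
  if, in addition, there is a strictly positive~$Q$ such that $\WW$ is
  $Q$-manageable and commutes with $Q\otimes Q$.
\end{definition}

The first two parts of the next theorem are
\cite[Proposition~1.4, Theorems 1.5 and~1.6]{Wor}.  The third is
\cite[Lemma~3.2 and Equations (19),~(20)]{MRW12}.

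\begin{theorem}
  \label{the:background}
  Let $\WW\in\U(\Hi\otimes\Hi)$ be a manageable multiplicative unitary,
  with~$Q$ as above.
  \begin{enumerate}
  \item The slices $(\omega\otimes\Id)\WW$ and $(\Id\otimes\omega)\WW$
    for normal functionals~$\omega$ span dense subspaces of
    nondegenerate $\Cst$-algebras $C$ and~$\hat C$ on~$\Hi$,
    respectively.  The formulas $\Delta(c)=\WW(c\otimes1)\WW^*$ and
    $\hat\Delta(\hat c)=\Sigma\WW^*(1\otimes\hat c)\WW\Sigma$ define
    morphisms $C\to C\otimes C$ and $\hat C\to\hat C\otimes\hat C$.
    Conjugation by~$Q^{\ima t}$ preserves $C$ and~$\hat C$.  It commutes
    with the unitary antipodes $R$ and~$\hat R$, which are involutive
    $^*$-antiautomorphisms of $C$ and~$\hat C$.
  \item If $S\in\U(\Ki\otimes\Hi)$ satisfies
    $\WW_{23}S_{12}=S_{12}S_{13}\WW_{23}$, then $S$ is $Q$-manageable,
    $S\in\Mult(\Comp(\Ki)\otimes C)$, and
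    $(\tp\otimes R)S=\widetilde S^*$.
  \item If $E\in\U(\Hi\otimes\Hi)$ satisfies
    $E_{23}\WW_{12}=\WW_{12}E_{13}E_{23}$ and
    $\WW_{23}E_{12}=E_{12}E_{13}\WW_{23}$, then
    $E\in\Mult(\hat C\otimes C)$, $(\hat R\otimes R)E=E$, and $E$
    commutes with $Q\otimes Q$.
  \end{enumerate}
\end{theorem}

Part~(3) applies to $E=\WW$, in particular.  Its hypotheses may be
rewritten as
\begin{equation}
  \label{eq:bicharacter}
  (\hat\Delta\otimes\Id)E=E_{23}E_{13},\qquad
  (\Id\otimes\Delta)E=E_{12}E_{13}.
\end{equation}

\begin{definition}
  \label{def:projection}
  A \emph{$\Cst$-quantum group with projection} is given by a manageable
  multiplicative unitary~$\WW^C$ and a unitary~$\PP$ on the same space
  $\Hi\otimes\Hi$ such that $W=\WW^C$ and $P=\PP$ satisfy
  \begin{equation}
    \label{eq:four}
    \begin{aligned}
      P_{23}P_{12}&=P_{12}P_{13}P_{23},&\qquad
      P_{23}W_{12}&=W_{12}P_{13}P_{23},\\
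      W_{23}P_{12}&=P_{12}P_{13}W_{23},&\qquad
      W_{23}W_{12}&=W_{12}W_{13}W_{23}.
    \end{aligned}
  \end{equation}
\end{definition}

This is the form in which idempotent quantum group endomorphisms are
described in \cite[Section~2]{MRW17}.  By
Theorem~\ref{the:background}(2) and~(3), the multiplicative
unitary~$\PP$ is manageable, with the same~$Q$ as~$\WW^C$.

In the following lemma, the subscripts are only labels.

\begin{lemma}
  \label{lem:split}
  Let $P_{ij}$ and $W_{ij}=P_{ij}X_{ij}$ for $ij\in\{12,13,23\}$ be
  elements of a group, with $P_{23}P_{12}=P_{12}P_{13}P_{23}$.  Then the
  equations~\eqref{eq:four} hold if and only if
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $X_{12}$ commutes with $P_{13}P_{23}$;
  \item $X_{23}$ commutes with $P_{12}$;
  \item $X_{23}X_{12}=X_{12}\,(P_{23}^{-1}X_{13}P_{23})\,X_{23}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The two mixed equations in~\eqref{eq:four} read
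  \[
    P_{12}(P_{13}P_{23})X_{12}=P_{12}X_{12}(P_{13}P_{23}),\qquad
    P_{23}X_{23}P_{12}=P_{23}P_{12}X_{23}.
  \]
  So they are equivalent to (a) and~(b).  If these hold, then
  \begin{align*}
    W_{23}W_{12}&=P_{23}P_{12}\cdot X_{23}X_{12},\\
    W_{12}W_{13}W_{23}&=P_{12}P_{13}P_{23}\cdot
    X_{12}(P_{23}^{-1}X_{13}P_{23})X_{23}.
  \end{align*}
  Hence the last equation in~\eqref{eq:four} is equivalent to~(c).
\end{proof}

\section{Braided Multiplicative Unitaries and Semidirect Products}
\label{sec:braided}

We recall the definitions from \cite[Section~3]{MRW17}.

\begin{definition}
  \label{def:braided}
  Let $\WW\in\U(\Hi\otimes\Hi)$ be a manageable multiplicative unitary,
  with~$Q$ as in Definition~\ref{def:manageable}.  A \emph{braided
    multiplicative unitary} over~$\WW$ is a triple of unitaries
  $\UU\in\U(\Li\otimes\Hi)$, $\VV\in\U(\Hi\otimes\Li)$,
  $\FF\in\U(\Li\otimes\Li)$ with
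  \begin{align}
    \WW_{23}\UU_{12}&=\UU_{12}\UU_{13}\WW_{23},\label{eq:U}\\
    \VV_{23}\WW_{12}&=\WW_{12}\VV_{13}\VV_{23},\label{eq:V}\\
    \UU_{23}\WW_{13}\VV_{12}&=\VV_{12}\WW_{13}\UU_{23},\label{eq:UV}\\
    \UU_{13}\UU_{23}\FF_{12}&=\FF_{12}\UU_{13}\UU_{23},\label{eq:FU}\\
    \VV_{13}\VV_{12}\FF_{23}&=\FF_{23}\VV_{13}\VV_{12},\label{eq:FV}\\
    \FF_{23}\FF_{12}&=\FF_{12}\,(Z_{23}\FF_{13}Z_{23}^*)\,\FF_{23}.
    \label{eq:F}
  \end{align}
  Here $Z\in\U(\Li\otimes\Li)$ is determined by
  \begin{equation}
    \label{eq:Z}
    Z_{13}=\VV_{23}\UU_{12}^*\VV_{23}^*\UU_{12}
    \qquad\text{on }\Li\otimes\Hi\otimes\Li.
  \end{equation}
  The triple is \emph{manageable} if there is a strictly positive
  operator~$Q_\Li$ on~$\Li$ such that $Z^*\FF$ is $Q_\Li$-manageable and
  $\UU$, $\VV$, $\FF$ commute with $Q_\Li\otimes Q$, $Q\otimes Q_\Li$,
  $Q_\Li\otimes Q_\Li$, respectively.
\end{definition}

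The braiding is~$Z\Sigma$, and \eqref{eq:F} is the top-braided pentagon
equation of~\cite{MRW17} with the flips carried out.  A unitary~$Z$
satisfying~\eqref{eq:Z} always exists, but we do not need this fact: in
Section~\ref{sec:product} it comes with the data, and in
Section~\ref{sec:analysis} we exhibit it.

\subsection{From a braided multiplicative unitary to a projection}
\label{sec:product}

\begin{theorem}
  \label{the:product}
  For a braided multiplicative unitary $(\UU,\VV,\FF)$ over~$\WW$, the
  unitaries
  \begin{equation}
    \label{eq:product}
    \WW^C\defeq\WW_{13}\UU_{23}\VV_{34}^*\FF_{24}\VV_{34},\qquad
    \PP\defeq\WW_{13}\UU_{23}
  \end{equation}
  on $(\Hi\otimes\Li)\otimes(\Hi\otimes\Li)$ satisfy the four
  equations~\eqref{eq:four}.
\end{theorem}

\begin{proof}
  Let $\XX\defeq\PP^*\WW^C$.  Group the six legs of
  $(\Hi\otimes\Li)^{\otimes3}$ into the blocks $a=12$, $b=34$, $c=56$.
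  Then
  \begin{alignat*}{3}
    \PP_{ab}&=\WW_{13}\UU_{23},&\qquad
    \PP_{ac}&=\WW_{15}\UU_{25},&\qquad
    \PP_{bc}&=\WW_{35}\UU_{45},\\
    \XX_{ab}&=\VV_{34}^*\FF_{24}\VV_{34},&
    \XX_{ac}&=\VV_{56}^*\FF_{26}\VV_{56},&
    \XX_{bc}&=\VV_{56}^*\FF_{46}\VV_{56}.
  \end{alignat*}
  The pentagon equation for~$\WW$ and~\eqref{eq:U} show that $\PP$ is
  multiplicative:
  \[
    \PP_{bc}\PP_{ab}\PP_{bc}^*=\WW_{35}\WW_{13}\UU_{23}\WW_{35}^*
    =\WW_{13}\WW_{15}\UU_{23}\UU_{25}=\PP_{ab}\PP_{ac}.
  \]
  We check the three conditions in Lemma~\ref{lem:split}.

  By~\eqref{eq:UV}, conjugation by~$\VV_{34}$ maps $\PP_{ac}\PP_{bc}$ to
  $\WW_{15}\UU_{25}\UU_{45}\WW_{35}$.  It maps $\XX_{ab}$ to~$\FF_{24}$.
  These two operators commute by~\eqref{eq:FU}, which gives~(a).
  Condition~(b) holds because $\XX_{bc}$ and~$\PP_{ab}$ act on disjoint
  legs.

  For~(c), we conjugate by
  $\Gamma\defeq\VV_{36}\VV_{34}\VV_{56}=\VV_{36}\VV_{56}\VV_{34}$.  The
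  operator $\Gamma\VV_{34}^*=\VV_{36}\VV_{56}$ has no leg in common
  with~$\FF_{24}$, and $\Gamma\VV_{56}^*=\VV_{36}\VV_{34}$ commutes
  with~$\FF_{46}$ by~\eqref{eq:FV}.  Thus
  \[
    \Gamma\XX_{ab}\Gamma^*=\FF_{24},\qquad
    \Gamma\XX_{bc}\Gamma^*=\FF_{46}.
  \]
  Using \eqref{eq:UV}, \eqref{eq:V} and~\eqref{eq:Z}, in this order, we
  get
  \begin{align*}
    \Gamma\PP_{bc}^*\VV_{56}^*
    &=\VV_{36}\VV_{56}\WW_{35}^*\UU_{45}^*\VV_{34}\VV_{56}^*\\
    &=\WW_{35}^*\VV_{56}\UU_{45}^*\VV_{56}^*\VV_{34}
    =Z_{46}\cdot\WW_{35}^*\UU_{45}^*\VV_{34}.
  \end{align*}
  The last three factors commute with~$\FF_{26}$, so
  $\Gamma(\PP_{bc}^*\XX_{ac}\PP_{bc})\Gamma^*=Z_{46}\FF_{26}Z_{46}^*$.
  Therefore, conjugation by~$\Gamma$ turns~(c) into~\eqref{eq:F} on the
  legs $2,4,6$.
\end{proof}

\begin{theorem}
  \label{the:product_manageable}
  If $(\UU,\VV,\FF)$ is manageable, then so are the multiplicative
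  unitaries $\WW^C$ and~$\PP$ in~\eqref{eq:product}.  Hence they define
  a $\Cst$-quantum group with projection.
\end{theorem}

\begin{proof}
  Let $Q^C\defeq Q\otimes Q_\Li$.  Each factor in~\eqref{eq:product}
  commutes with $Q^C\otimes Q^C$.  Equation~\eqref{eq:Z} gives
  $\UU_{23}\VV_{34}^*=\VV_{34}^*\UU_{23}Z_{24}^*$, so that
  \[
    \WW^C=\WW_{13}\cdot\VV_{34}^*\bigl(\UU_{23}(Z^*\FF)_{24}\bigr)\VV_{34}.
  \]
  The unitary~$\UU$ is $Q$-manageable by
  Theorem~\ref{the:background}(2).  Now we apply Lemma~\ref{lem:rules},
  with the legs $34$ as the second tensor factor.  By its part~(2),
  $\WW_{13}$ and $\UU_{23}(Z^*\FF)_{24}$ are $Q^C$-manageable.  By
  part~(3), the latter remains so after conjugation by~$\VV_{34}^*$.  By
  part~(1), the product~$\WW^C$ is $Q^C$-manageable.  Manageability
  of~$\PP$ follows, as noted after Definition~\ref{def:projection}.
\end{proof}

\subsection{From a projection to a braided multiplicative unitary}
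\label{sec:analysis}

Let $\WW^C,\PP\in\U(\Hi\otimes\Hi)$ define a $\Cst$-quantum group with
projection.  We use the notation of Theorem~\ref{the:background}
for~$\WW^C$.  Write $W$ and~$P$ for $\WW^C$ and~$\PP$ viewed in
$\Mult(\hat C\otimes C)$, and put $X\defeq P^*W$.  For $E,G\in\{W,P\}$,
let $E*G$ be~$W$ if $E=G=W$, and $P$ otherwise.

Let $\iota$ and~$\hat\iota$ be the given representations of $C$
and~$\hat C$ on~$\Hi$.  Define representations
$\alpha(c)\defeq R(c)^\tp$ and
$\hat\alpha(\hat c)\defeq\hat R(\hat c)^\tp$ on~$\conj\Hi$.  On
$\Li\defeq\conj\Hi\otimes\Hi$, define
\[
  \rho(c)\defeq1\otimes\iota(c),\qquad
  \sigma(c)\defeq\alpha(c)\otimes1,\qquad
  \hat\rho\defeq(\hat\alpha\otimes\hat\iota)\circ\hat\Delta.
\]
All these representations are faithful.  A representation in a subscript
is to be applied to the corresponding leg.  For representations
$\varphi$ of~$C$ and $\hat\varphi$ of~$\hat C$ on a Hilbert space~$\Ki$,
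consider the following equations in
$\Mult(\hat C\otimes\Comp(\Ki)\otimes C)$, for all $E,G\in\{W,P\}$:
\begin{align}
  G_{\hat\varphi3}E_{1\varphi}&=E_{1\varphi}(E*G)_{13}G_{\hat\varphi3},
  \label{eq:H}\\
  E_{1\varphi}G_{\hat\varphi3}&=G_{\hat\varphi3}(E*G)_{13}E_{1\varphi}.
  \label{eq:AH}
\end{align}

\begin{lemma}
  \label{lem:pairs}
  The pairs $(\iota,\hat\iota)$ and $(\rho,\hat\rho)$
  satisfy~\eqref{eq:H}.  The pairs $(\alpha,\hat\alpha)$ and
  $(\sigma,\hat\rho)$ satisfy~\eqref{eq:AH}.
\end{lemma}

\begin{proof}
  For $(\iota,\hat\iota)$, \eqref{eq:H} is just~\eqref{eq:four}.  Apply
  the anti-isomorphism $\hat R\otimes\tp\otimes R$ to it.  Since
  $\hat R\otimes R$ fixes $W$ and~$P$, the result is~\eqref{eq:AH} for
  $(\alpha,\hat\alpha)$.  By~\eqref{eq:bicharacter},
  $G_{\hat\rho3}=G_{\hat\iota3}G_{\hat\alpha3}$.  Here $G_{\hat\alpha3}$
  commutes with $E_{1\rho}=E_{1\iota}$, and $G_{\hat\iota3}$ commutes
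  with $E_{1\sigma}=E_{1\alpha}$.  So the claims on~$\Li$ follow from
  those on $\Hi$ and~$\conj\Hi$.
\end{proof}

On a tensor product of copies of $\Hi$ and~$\Li$, we now write~$E_{ij}$
for the image of $E\in\Mult(\hat C\otimes C)$ in the legs $i$ and~$j$.
We use $\hat\iota,\iota$ on a leg~$\Hi$ and $\hat\rho,\rho$ on a
leg~$\Li$.  We write~$E_{i\bar\jmath}$ if $\sigma$ is used instead
of~$\rho$ on the $j$th leg.  Lemma~\ref{lem:pairs} shows that
\emph{\eqref{eq:four} holds on any three legs}, whether they are $\Hi$
or~$\Li$.  Moreover, $P_{i\bar\jmath}$ commutes with~$E_{kj}$ for
$k\neq i$, because $\sigma$ and~$\rho$ act on different factors
of~$\Li$.  Define
\begin{equation}
  \label{eq:data}
  \begin{alignedat}{2}
    \UU&\defeq P_{12}&\qquad&\text{on }\Li\otimes\Hi,\\
    \VV&\defeq P_{1\bar2}P_{12}&&\text{on }\Hi\otimes\Li,\\
    \FF&\defeq X_{12}&&\text{on }\Li\otimes\Li.
  \end{alignedat}
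\end{equation}
Expanding~$\hat\rho$ by~\eqref{eq:bicharacter} gives the formulas of
\cite[Section~3.2]{MRW17}.

\begin{theorem}
  \label{the:analysis}
  The triple~\eqref{eq:data} is a manageable braided multiplicative
  unitary over~$\PP$.
\end{theorem}

\begin{proof}
  Let $\delta\defeq(\alpha\otimes\iota)\circ\Delta$, so that
  $\VV=(\hat\iota\otimes\delta)P$.  Take the pentagon equation for~$P$
  with middle leg~$\Hi$.  Applying $(\hat\rho,\iota)$ or
  $(\hat\iota,\delta)$ to its outer legs gives \eqref{eq:U}
  and~\eqref{eq:V}.  Applying $(\hat\rho,\delta)$ gives~\eqref{eq:Z}
  with
  \[
    Z^*=(\hat\rho\otimes\delta)P=P_{1\bar2}P_{12}.
  \]
  Lemma~\ref{lem:split}(a) on $\Li\otimes\Li\otimes\Hi$
  is~\eqref{eq:FU}.  Lemma~\ref{lem:split}(c) on $\Li^{\otimes3}$
  is~\eqref{eq:F}: since $P_{2\bar3}$ commutes with~$X_{13}$, we have
  $Z_{23}\FF_{13}Z_{23}^*=P_{23}^*X_{13}P_{23}$.

  For $G\in\{W,P\}$, equations \eqref{eq:AH} and~\eqref{eq:H} give
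  \[
    G_{23}P_{13}\VV_{12}=G_{23}P_{13}P_{1\bar2}P_{12}
    =P_{1\bar2}G_{23}P_{12}=\VV_{12}P_{13}G_{23}
  \]
  on $\Hi\otimes\Li\otimes\Hi$ and on $\Hi\otimes\Li\otimes\Li$.  On the
  first space, the case $G=P$ is~\eqref{eq:UV}.  On the second, the two
  cases together show that $\FF_{23}=P_{23}^*W_{23}$ commutes with
  $P_{13}\VV_{12}$.  It also commutes with~$P_{1\bar3}$, hence with
  $P_{1\bar3}P_{13}\VV_{12}=\VV_{13}\VV_{12}$.  This is~\eqref{eq:FV}.

  To prove manageability, let $Q_\Li\defeq\conj Q{}^{-1}\otimes Q$.  The
  unitary antipodes commute with conjugation by~$Q^{\ima t}$.  So
  $\alpha$ and~$\hat\alpha$ turn this conjugation into conjugation by
  $\conj{Q^{\ima t}}=(\conj Q{}^{-1})^{\ima t}$.  Now $W$ and~$P$
  commute with $Q\otimes Q$.  Therefore, their images under
  $\hat\iota$ or~$\hat\alpha$ in the first leg and $\iota$ or~$\alpha$
  in the second commute with the corresponding tensor products of $Q$
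  and~$\conj Q{}^{-1}$.  Since $\UU$, $\VV$ and~$\FF$ are products of
  such images and their adjoints, they have the commutation properties
  in Definition~\ref{def:braided}.  Finally,
  \[
    Z^*\FF=\bigl((\hat\rho\otimes\alpha)P\bigr)_{12}\,
    \bigl((\hat\rho\otimes\iota)W\bigr)_{13}
    \qquad\text{on }\Li\otimes\conj\Hi\otimes\Hi.
  \]
  By~\eqref{eq:four}, Theorem~\ref{the:background}(2) for~$\WW^C$
  applies to both $(\hat\rho\otimes\iota)W$ and
  $\UU=(\hat\rho\otimes\iota)P$.  So these are $Q$-manageable, and
  \[
    (\hat\rho\otimes\alpha)P=\bigl((\tp\otimes R)\UU\bigr)^\tp
    =\conj{\widetilde\UU}.
  \]
  This is $\conj Q{}^{-1}$-manageable by Lemma~\ref{lem:rules}(4).
  Hence $Z^*\FF$ is $Q_\Li$-manageable by Lemma~\ref{lem:rules}(2).
\end{proof}

\begin{theorem}
  \label{the:reconstruction}
  Let $(\WW^D,\PP^D)$ be the semidirect product~\eqref{eq:product} of
  the triple~\eqref{eq:data} over~$\PP$.  Then $\WW^D$ is manageable.
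  Let $D$ and~$\hat D$ be the $\Cst$-algebras that it generates.  There
  are isomorphisms $\pi\colon C\to D$ and
  $\hat\pi\colon\hat C\to\hat D$, compatible with the
  comultiplications, such that
  \[
    (\hat\pi\otimes\pi)W=\WW^D,\qquad(\hat\pi\otimes\pi)P=\PP^D.
  \]
\end{theorem}

\begin{proof}
  Manageability follows from Theorems \ref{the:analysis}
  and~\ref{the:product_manageable}.  For $E\in\{W,P\}$, let
  \[
    E^D\defeq P_{13}P_{23}P_{34}^*(P_{24}^*E_{24})P_{34}
    \qquad\text{on }\Hi\otimes\Li\otimes\Hi\otimes\Li.
  \]
  These two operators are $\WW^D$ and~$\PP^D$, because the
  factor~$P_{3\bar4}$ of~$\VV_{34}$ commutes with~$\FF_{24}$ and
  cancels.  We use~\eqref{eq:four}, first with middle leg~$3$ and then
  with middle leg~$2$:
  \begin{equation}
    \label{eq:ED}
    \begin{aligned}
      P_{34}E^DP_{34}^*
      &=(P_{13}P_{14})(P_{23}P_{24})P_{24}^*E_{24}\\
      &=(P_{13}P_{23})(P_{14}E_{24})
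      =P_{12}^*(P_{23}E_{24})P_{12}.
    \end{aligned}
  \end{equation}

  We need a simple fact about slices.  If $T$ is a unitary multiplier of
  $\Comp(\Ki)\otimes B$ and $[T]\subseteq\Mult(B)$ is the closed linear
  span of its slices by normal functionals on~$\Ki$, then
  \begin{equation}
    \label{eq:slices}
    [T]\cdot B=B=B\cdot[T],
  \end{equation}
  where products denote closed linear spans.  This follows by slicing
  the identity
  $T(\Comp(\Ki)\otimes B)=\Comp(\Ki)\otimes B=(\Comp(\Ki)\otimes B)T$.

  Next we construct an injective morphism
  $\Delta_L\colon C\to C\otimes C$ with
  \begin{equation}
    \label{eq:DeltaL}
    (\Id\otimes\Delta_L)E=P_{12}E_{13}\qquad\text{for }E\in\{W,P\};
  \end{equation}
  it is the left quantum group homomorphism of~$P$ in the sense
  of~\cite{MRW12}.  The faithful representation
  $\psi(c)\defeq P_{\hat\alpha\iota}^*(\alpha(c)\otimes1)P_{\hat\alpha\iota}$
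  satisfies
  $(\Id\otimes\psi)E=(\Id\otimes\alpha\otimes\iota)(P_{13}E_{12})$
  by~\eqref{eq:AH}.  Slicing this for $E=W$ shows that
  $\psi(C)\subseteq(\alpha\otimes\iota)\Mult(C\otimes C)$.  Let
  $\Delta_L$ be $(\alpha\otimes\iota)^{-1}\circ\psi$ followed by the
  flip.  It is injective.  It is nondegenerate by~\eqref{eq:slices},
  because its range contains the slices of the unitary $P_{12}W_{13}$.
  And it satisfies~\eqref{eq:DeltaL} by construction.

  With $\Theta\defeq(\hat\iota\otimes\rho)P$, define faithful
  representations on $\Hi\otimes\Li$ by
  \[
    \pi(c)\defeq\Theta^*\bigl((\iota\otimes\rho)\Delta_L(c)\bigr)\Theta,
    \qquad
    \hat\pi(\hat c)\defeq\Theta^*\bigl(1\otimes\hat\rho(\hat c)\bigr)\Theta.
  \]
  Equations \eqref{eq:ED} and~\eqref{eq:DeltaL} say that
  $(\hat\pi\otimes\pi)E=E^D$.  It remains to identify the slices
  of~$\WW^D$.  The closed span~$D$ of the slices in the first leg is the
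  image under~$\pi$ of
  \[
    [(\hat\rho\otimes\Id)W]
    =[(\hat\iota\otimes\Id)W]\cdot[(\hat\alpha\otimes\Id)W]
    =C\cdot[(\hat\alpha\otimes\Id)W]=C.
  \]
  Here we used~\eqref{eq:bicharacter}, the density of the span of
  product functionals, and~\eqref{eq:slices}.  Likewise,
  by~\eqref{eq:DeltaL}, $\hat D$ is the image under~$\hat\pi$ of
  $[(\Id\otimes\iota)P]\cdot\hat C=\hat C$, where now the second leg is
  sliced.  So $\pi$ and~$\hat\pi$ are isomorphisms onto $D$
  and~$\hat D$.  They preserve the comultiplications, since these are
  determined by~\eqref{eq:bicharacter} for $W$ and for~$\WW^D$.
\end{proof}

\appendix
\section{Rules for Manageability}
\label{app:rules}

The following lemma is independent of the rest of the article and uses
only Definition~\ref{def:manageable}.

\begin{lemma}
  \label{lem:rules}
  Let $Q$ and~$Q'$ be strictly positive operators on $\Hi$ and~$\Hi'$,
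  and let $S\in\U(\Ki\otimes\Hi)$ be $Q$-manageable.
  \begin{enumerate}
  \item If $T\in\U(\Ki'\otimes\Hi)$ is $Q$-manageable, then so is
    $S_{13}T_{23}\in\U((\Ki\otimes\Ki')\otimes\Hi)$.
  \item If $T\in\U(\Ki\otimes\Hi')$ is $Q'$-manageable, for instance
    $T=1$, then $S_{12}T_{13}\in\U(\Ki\otimes(\Hi\otimes\Hi'))$ is
    $(Q\otimes Q')$-manageable.
  \item If $v\in\U(\Hi)$ commutes with~$Q$, then
    $(1\otimes v^*)S(1\otimes v)$ is $Q$-manageable.
  \item The unitary $\conj{\widetilde S}\in\U(\Ki\otimes\conj\Hi)$ is
    $\conj Q{}^{-1}$-manageable.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\mathcal A_Q$ be the set of pairs $(a,b)$ of bounded operators
  on~$\Hi$ for which $a\oplus b$ maps the closed subspace
  $\{(Q\xi,\xi):\xi\in\dom(Q)\}$ into itself.  This is a strongly closed
  algebra.  Membership may be tested for~$\xi$ in a core of~$Q$.  Hence
  $(a,b)\in\mathcal A_Q$ and $(a',b')\in\mathcal A_{Q'}$ imply
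  $(a\otimes a',b\otimes b')\in\mathcal A_{Q\otimes Q'}$.

  Choose any orthonormal basis of~$\Ki$, and the conjugate basis
  of~$\conj\Ki$.  Write $S=(s_{ij})$ and $\widetilde S=(\tilde s_{ij})$
  as matrices of operators on~$\Hi$, and similarly for~$T$.  It suffices
  to test~\eqref{eq:manageable} on basis vectors $x,z$.  With $y=Q\xi$,
  it becomes $(u\mid s_{ij}Q\xi)=(Qu\mid\tilde s_{ji}\xi)$ for all
  $u,\xi\in\dom(Q)$.  Since~$Q$ is self-adjoint,
  \eqref{eq:manageable} is therefore equivalent to
  \[
    (s_{ij},\tilde s_{ji})\in\mathcal A_Q\qquad\text{for all }i,j.
  \]

  In~(1), the partner is $\widetilde S_{13}\widetilde T_{23}$, because
  $(s_{ij}t_{kl},\tilde s_{ji}\tilde t_{lk})\in\mathcal A_Q$.  In~(2),
  the partner is $\widetilde T_{13}\widetilde S_{12}$, because the
  strongly convergent sum
  \[
    \sum_k\bigl(s_{ik}\otimes t_{kj},\;
    \tilde s_{ki}\otimes\tilde t_{jk}\bigr)
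  \]
  belongs to $\mathcal A_{Q\otimes Q'}$.  In~(3), the partner is
  $(1\otimes v^*)\widetilde S(1\otimes v)$, because $(v,v)$ and
  $(v^*,v^*)$ belong to~$\mathcal A_Q$.  In~(4), the partner
  is~$\conj S$: flipping and conjugating the graph of~$Q$ shows that
  $(a,b)\in\mathcal A_Q$ if and only if
  $(\conj b,\conj a)\in\mathcal A_{\conj Q{}^{-1}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
D.~B\"ucher and S.~Roy, \emph{Regularity for braided multiplicative
  unitaries}, arXiv:1411.4611.

\bibitem{KS}
P.~Kasprzak and P.~M. So{\l}tan, \emph{Quantum groups with projection on
  von Neumann algebra level}, J. Math. Anal. Appl. \textbf{427} (2015),
289--306; arXiv:1410.1405.

\bibitem{MR}
R.~Meyer and S.~Roy, \emph{Braided multiplicative unitaries as regular
  objects}, arXiv:1701.00020.

\bibitem{MRW12}
R.~Meyer, S.~Roy and S.~L. Woronowicz, \emph{Homomorphisms of quantum
  groups}, M\"unster J. Math. \textbf{5} (2012), 1--24.

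\bibitem{MRW14}
R.~Meyer, S.~Roy and S.~L. Woronowicz, \emph{Quantum group-twisted tensor
  products of $\Cst$-algebras}, Internat. J. Math. \textbf{25} (2014),
1450019.

\bibitem{MRW17}
R.~Meyer, S.~Roy and S.~L. Woronowicz, \emph{Semidirect products of
  $\Cst$-quantum groups: multiplicative unitaries approach}, Comm. Math.
Phys. \textbf{351} (2017), 249--282; arXiv:1603.02643.

\bibitem{PR}
C.~Pinzari and J.~E. Roberts, \emph{Regular objects, multiplicative
  unitaries and conjugation}, Internat. J. Math. \textbf{13} (2002),
625--665; arXiv:math/0203051.

\bibitem{Radford}
D.~E. Radford, \emph{The structure of Hopf algebras with a projection},
J. Algebra \textbf{92} (1985), 322--347.

\bibitem{Roy:Thesis}
S.~Roy, \emph{$\Cst$-quantum groups with projection}, Ph.D. thesis,
Georg-August-Universit\"at G\"ottingen, 2013.

\bibitem{Roy:Boson}
S.~Roy, \emph{Braided quantum groups and their bosonizations in the
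  $\Cst$-algebraic framework}, arXiv:1601.00169.

\bibitem{Wor}
S.~L. Woronowicz, \emph{From multiplicative unitaries to quantum groups},
Internat. J. Math. \textbf{7} (1996), 127--149.

\end{thebibliography}

\end{document}
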